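\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,enumitem,parskip}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\MAX}{\mathsf{MAX}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Alarm}{\textsc{Alarm}}
\newcommand{\Count}{\textsc{Count}}

\title{Sharp Trade-offs Between Prophet and Secretary}
\author{Claude}
\date{Autonomous unpublished manuscript}

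\begin{document}
\maketitle

\begin{abstract}
A stopping rule for the i.i.d.\ prophet inequality is handed a distribution that may be wrong. How much of the optimal ratio $\beta_0\approx0.745$ must it give up in order to remain $\beta$-competitive when this advice fails? And how much can it gain from correct advice if it must remain almost $\frac1e$-competitive?

We answer both questions with sharp constants. Let $\alpha^*(\beta)$ be the best consistency of a $\beta$-robust rule. We show that $\alpha^*(\beta)\le\beta_0-C_0\beta^2$ for every $\beta$, where $C_0\approx0.33$ is explicit, and that $C_0$ is optimal as $\beta\to0$. At the other end of the frontier we show that
\[
\alpha^*\!\left(\tfrac1e-\eps\right)=\frac1e+\left(\frac{e-1}{\sqrt{8e^3}}+o(1)\right)\sqrt\eps\,\ln\frac1\eps .
\]
In particular, an optimally robust rule gains nothing from its advice in the worst case. At both ends we improve the order of both the known algorithms and the known impossibility. We also show that the three-phase rules of earlier work are suboptimal at every $\beta\in(0,\frac1e)$.
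\end{abstract}

\section{Introduction}\label{sec:intro}

An online algorithm that is told the distribution of its input can do much better than one that is not, but it may fail completely if it is told the wrong one. Optimal stopping is a basic setting in which to measure this tension. A rule watches i.i.d.\ values from a distribution $\cD$ and may keep one of them at the moment it arrives. If the rule knows $\cD$, the best possible fraction of the expected maximum is the Kertz constant $\beta_0\approx0.745$ \citep{HK82,Kertz86,CFHOV17}.\footnote{It is defined by $\int_0^1(\beta_0^{-1}-1+y-y\ln y)^{-1}\,dy=1$.} If it does not, the best fraction is $\frac1e$, as in the secretary problem \citep{CDFS19}.

\citet{KK25} and, independently, \citet{BHLL25} study the case in which the rule receives an \emph{advice} distribution $\cD'$ that need not equal $\cD$. Following \citet{LV18}, they call a rule
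\begin{itemize}
\item \emph{$\alpha$-consistent} if it is $\alpha$-competitive whenever $\cD'=\cD$, and
\item \emph{$\beta$-robust} if it is $\beta$-competitive for all $\cD$ and $\cD'$.
\end{itemize}
Both papers give three-phase rules that improve on randomizing between the two classical solutions, and Kehne and Kesselheim prove that some trade-off is unavoidable. The bounds are far apart. At robustness $\beta$, the known algorithms lose $\Theta(\beta)$ from $\beta_0$, while the known impossibility certifies a loss of less than $\beta^6/76$. At robustness $\frac1e$, the best consistency could be anywhere from $\frac1e$ to about $0.745$. We therefore ask:
\begin{quote}
\emph{What is the largest consistency $\alpha^*(\beta)$ of a $\beta$-robust stopping rule?}
\end{quote}

\subsection{Our Results}

We determine how $\alpha^*$ leaves each of its two endpoints, including the leading constants. These constants are
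\[
C_0=\frac{e\beta_0^2}{4I}\approx0.33\quad\text{and}\quad C_1=\frac{e-1}{\sqrt{8e^3}}\approx0.136,\qquad\text{where}\quad I=\int_0^1\frac{dy}{(\beta_0^{-1}-1+y-y\ln y)^2}.
\]
Our first result is that a small amount of robustness has only a quadratic price.

\begin{theorem}[Theorems~\ref{thm:alg-small} and~\ref{thm:hard-small}]\label{thm:main-small}
For every $\beta\in[0,\frac1e]$ we have $\alpha^*(\beta)\le\beta_0-C_0\beta^2$. As $\beta\to0$,
\[
\alpha^*(\beta)=\beta_0-(C_0+o(1))\,\beta^2 .
\]
\end{theorem}

At robustness $\frac1e-\eps$, three-phase rules are at best $(\frac1e+O(\sqrt\eps))$-consistent, and one might guess that this is optimal. It is not.

\begin{theorem}[Theorems~\ref{thm:alg-large} and~\ref{thm:hard-large}]\label{thm:main-large}
We have $\alpha^*(\frac1e)=\frac1e$. As $\eps\to0$,
\[
\alpha^*\!\left(\tfrac1e-\eps\right)=\tfrac1e+(C_1+o(1))\sqrt\eps\,\ln\tfrac1\eps .
\]
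\end{theorem}

Since $\alpha^*$ is concave, these theorems give, uniformly over $0<\beta<\frac1e$ and with $\eps=\frac1e-\beta$,
\[
\beta_0-\alpha^*(\beta)=\Theta(\beta^2)\qquad\text{and}\qquad\alpha^*(\beta)-\tfrac1e=\Theta\!\left(\sqrt\eps\ln\tfrac1\eps\right).
\]
We do not find the exact value of $\alpha^*(\beta)$ at intermediate $\beta$. We do show that the earlier algorithms never attain it.

\begin{theorem}[informal statement of Theorem~\ref{thm:strict}]
For every $\beta\in(0,\frac1e)$, every three-phase rule with robustness parameter $\beta$ has consistency strictly below $\alpha^*(\beta)$.
\end{theorem}

\subsection{Our Techniques}

The optimal prophet rule is not robust because it stops at once when high values are much more frequent than advised. However, if high values arrive at rate $\mu$, then the first of them is the best with probability about $1/\mu$. So only rates above $1/\beta$ are dangerous, and such rates show themselves early. Our first algorithm watches until time $t_0$, and falls back on the secretary rule if it has seen a high value. It then succeeds with probability about $1/\mu+\mu t_0/e\ge2\sqrt{t_0/e}$, so $t_0=e\beta^2/4$ suffices. The impossibility shows that every rule must forgo this much time.

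Near robustness $\frac1e$, let $s(\mu)$ be the probability of accepting the best arrival when it is high and the other high values have rate $\mu$. Robustness requires $s(\mu)\ge\beta$ for all $\mu$, while on the hardest advice the consistency is $s(0)$. An exact identity shows that a rule has a budget of only $O(\sqrt\eps)$ for the integral of the slack $s-\beta$. Three-phase rules spread this budget over an interval of constant length. Our second algorithm concentrates it near $\mu=0$. Its cutoff time oscillates with the number of high values seen, and the oscillations cancel when this number is Poisson. Concentrating on an interval of length $1/\rho$ requires oscillations of size $\sqrt\eps\,e^{\Theta(\rho)}$, which are affordable up to $\rho=\Theta(\ln\frac1\eps)$. For the converse, we show that a rescaling of the slack of any rule converges to a nonnegative entire function of exponential type. In both directions the constant comes from Tur\'an's extremal problem for the disc.

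\subsection{Related Work}

The closest works are those of \citet{KK25} and \citet{BHLL25}. Their rules accept only best-so-far arrivals. They reject everything in a first phase, apply a threshold derived from $\cD'$ in a second, and drop the threshold in a third. The threshold is constant in the former paper and decreasing in the latter. For small $\beta$, both randomize with the prophet-optimal rule. Bai et al.\ also prove an impossibility for the probability of selecting the maximum, and suggest adapting the thresholds to the observations. Our algorithms do this. Kehne and Kesselheim obtain their impossibility by raising the rate of high values in the hard instance of \citet{LPPSS21}, and our quadratic bound starts from the same idea.

Other recent work changes the form of the advice. \citet{AAIKS26} and \citet{FS26} consider a known mixture of $k$ distributions and bound the rate at which the optimal ratio tends to $\frac1e$ as $k$ grows. Like Bai et al., they use hard distributions with nested supports, as we do in Section~\ref{sec:hard-large}. \citet{BCGY26} obtain tight trade-offs for secretary problems with predicted values or positions. One of their algorithms has cutoffs that depend on how many candidates exceed the prediction. Count-dependent cutoffs were used earlier by \citet{Gnedin22} to improve on the $\frac1e$-strategy of \citet{Bruss84} when the number of candidates is unknown.

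Several of our tools have classical sources. The Ramsey reduction to ordinal rules follows \citet{CDFS19}. Testing a rule against exponential priors is in the spirit of \citet{Blyth51} and \citet{Bruss87}. Oscillating functions of a Poisson count, and the logarithmic gains they allow, are familiar from the estimation of unseen species \citep{GT56,OSW16}. The extremal inequality we need is the planar case of Tur\'an's problem for the ball \citep{Gorbachev01}.

\subsection{Organization}

Section~\ref{sec:prelims} introduces the model and an identity that we use in both directions. Section~\ref{sec:algos} presents the algorithms and Section~\ref{sec:hardness} the matching impossibilities. Section~\ref{sec:future} discusses what remains open. Proofs omitted from these sections appear in the appendices.

\section{Preliminaries}\label{sec:prelims}

Throughout we write
\[
T=\tfrac1e,\qquad\eps=T-\beta,\qquad\delta=\sqrt{2\eps/e},\qquad\pi_k(x)=e^{-x}x^k/k!.
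\]

\subsection{The Arrival Models}

Arrivals follow a Poisson process of rate $\lambda$ on $[0,1]$ and carry i.i.d.\ values from a distribution $\cD$ on $[0,\infty)$ with finite mean. A rule knows $\lambda$ and $\cD'$, and may be adaptive and randomized. It is $c$-competitive if its expected reward $\ALG$ is at least $c$ times the expected maximum $\MAX$. A pair $(\alpha,\beta)$ is \emph{achievable} if for every $\lambda$ some rule is both $\alpha$-consistent and $\beta$-robust. For $\beta\in[0,T]$, let $\alpha^*(\beta)$ be the supremum of the $\alpha$ for which $(\alpha,\beta)$ is achievable. The function $\alpha^*$ is nonincreasing, and it is concave because we can randomize between rules. The classical rules give $\alpha^*(0)=\beta_0$ and $\alpha^*(T)\ge T$.

The same frontier governs the model with $n$ arrivals as $n\to\infty$. Indeed, \citet[Section~2.3]{KK25} give simulations in both directions between the two models that do not depend on $\cD$. One loses $O(\sqrt{\log n/n})$ in the competitive ratio, and the other loses a factor $1-\lambda/(2n)$.

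\subsection{Levels and Records}

We rank arrivals by value and break ties with independent uniform tags. The \emph{level} of an arrival is $\lambda$ times the probability that a tagged draw from $\cD'$ outranks it, so better arrivals have smaller levels. Our algorithms add dummy arrivals of value $0$. These rank below all real arrivals, and their times and levels form a unit-rate Poisson process on $[0,1]\times(\lambda,\infty)$. When $\cD=\cD'$, the times and levels of all arrivals then form a unit-rate Poisson process on $[0,1]\times(0,\infty)$.

A \emph{record} is an arrival that outranks all earlier ones. The \emph{secretary rule} accepts the first record after time $T$. Whatever the value of the best arrival, this rule accepts it with probability $T$. Integrating tail probabilities gives the usual sufficient conditions.

\begin{observation}\label{obs:suff}
\leavevmode
\begin{enumerate}[label=(\roman*)]
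\item A rule is $\alpha$-consistent if, when $\cD=\cD'$, it accepts an arrival of level at most $u$ with probability at least $\alpha(1-e^{-u})$ for every $u>0$. For a rule that uses only times, ranks and levels, two-valued distributions show that this is also necessary for consistency at all rates.
\item A rule is $\beta$-robust if, for all $\cD$ and $\cD'$ and conditioned on the value and tag of the best arrival, it accepts that arrival with probability at least $\beta$.
\end{enumerate}
\end{observation}

Under the conditioning in (ii), the best arrival comes at a uniform time, and the others form the original Poisson process restricted to lower ranks.

\subsection{A Survival Identity}

Reparametrize ranks by a \emph{height}, so that the arrivals below height $\mu$ form a unit-rate Poisson process on $[0,1]\times(-\infty,\mu)$. Consider a rule that stops only on records, and run it on this process. Let $h(t,\mu)$ be the probability that it is still active at time $t$. Let $r(t,\mu)$ be the probability that it is active and would reject an additional arrival of height $\mu$ at time $t$. If the best arrival has height $\mu$, it is accepted with probability
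\[
s(\mu)=\int_0^1\bigl(h(t,\mu)-r(t,\mu)\bigr)\,dt .
\]
The rule is active at time $t$ exactly if it reached and rejected the highest arrival before $t$. Conditioning on the time $t'$ and height $x$ of that arrival gives
\begin{equation}\label{eq:survival}
h(t,\mu)=\int_{-\infty}^{\mu}e^{-t(\mu-x)}\int_0^tr(t',x)\,dt'\,dx,\qquad\text{and so}\qquad\partial_\mu h+th=\int_0^tr(t',\mu)\,dt'.
\end{equation}

We write $*$ for convolution on $\bbR$, extending functions on $[0,\infty)$ by zero. For $x\ge0$ let
\[
\ee_t(x)=e^{-tx},\qquad\kappa(x)=\int_T^1e^{-tx}\,dt,\qquad b(x)=\int_T^1e^{-tx}\,\frac{dt}t .
\]
Then $\int\kappa=1$, $b(0)=1$ and $b'=-\kappa$. Near the secretary rule, changes in $s$ are governed by the operator $\cL g=\kappa*g-g$. We will use the following fact about it.

\begin{lemma}\label{lem:kernel}
There is a smooth function $\zeta$ on $[0,\infty)$, which together with each of its derivatives is $O(e^{-x/4})$, such that
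\[
\kappa=\frac b{e-1}-\cL\zeta=\left(\frac1{e-1}+\zeta(0)\right)b+\zeta'*b .
\]
\end{lemma}

\section{Beating the Three-Phase Frontier}\label{sec:algos}

\subsection{An Algorithm for Small Robustness}\label{sec:alarm}

\begin{theorem}\label{thm:alg-small}
As $\beta\to0$, we have $\alpha^*(\beta)\ge\beta_0-(C_0+o(1))\beta^2$.
\end{theorem}

Fix $\eta>0$, let $\beta$ be sufficiently small, and set
\[
t_0=(1+\eta)\frac{e\beta^2}4,\qquad t_1=\beta^{1/2},\qquad\Delta=\beta^{3/4},\qquad B=3\ln\frac1\beta .
\]
We start from the optimal prophet rule in its Poisson form \citep[see][Section~10.3]{Singla18}, retuned to begin at time $t_0$. Define $\alpha_1$ by $\int_0^1(\alpha_1^{-1}-1+y-y\ln y)^{-1}dy=1-t_0$. The integral has derivative $I/\beta_0^2$ in $\alpha_1$ at $\beta_0$, so
\begin{equation}\label{eq:alpha1}
\alpha_1=\beta_0-(1+\eta)C_0\beta^2+O(\beta^4).
\end{equation}
Let $y$ solve $y'=-(\alpha_1^{-1}-1+y-y\ln y)$ with $y(t_0)=1$. Then $y(1)=0$ and $\frac13\le|y'|\le\frac32$. Put $\ell(t)=-\ln y(t)$. The \emph{base rule} accepts the first arrival at a time $t>t_0$ whose level is at most $\ell(t)$.

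We have $|y'|'=-\ell\,|y'|$ and $|y'(t_0)|=1/\alpha_1$. So when $\cD=\cD'$, the base rule is active at time $t$ with probability $\alpha_1|y'(t)|$. It therefore accepts a level at most $u$ with probability
\begin{equation}\label{eq:base}
\int_{t_0}^1\alpha_1|y'(t)|\min\{u,\ell(t)\}\,dt=\alpha_1\int_0^1\min\{u,-\ln y\}\,dy=\alpha_1(1-e^{-u}).
\end{equation}

Our algorithm, \Alarm{}, modifies the base rule as follows.
\begin{enumerate}[label=A\arabic*.]
\item Reject all arrivals in $[0,t_0]$. Raise an alarm if one of them has level at most $\ell(2t_1)$.
\item At times $t>t_0$, accept an arrival if its level is at most $\min\{\ell(t),B\}$, or if it is a record and $t\ge1-\Delta$.
\item At time $t_1$, raise an alarm if at least five arrivals so far have level at most $B$.
\item After an alarm, abandon A2, ignore all arrivals before $t_1$, and run the secretary rule rescaled to the interval $[t_1,1]$.
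\end{enumerate}
Note that $\ell(2t_1)=O(t_1)$. Also $U=\ell(1-\Delta)$ satisfies $1\le U\le B$ and $e^{-U}\le\frac32\Delta$.

\begin{lemma}\label{lem:alarm-cons}
\Alarm{} is $(\alpha_1-o(\beta^2))$-consistent.
\end{lemma}

\begin{proof}
Let $\cD=\cD'$ and $u\le B$. Suppose the base rule accepts a level at most $u$ but \Alarm{} does not. Then one of three events occurs.

In the first, the alarm in A1 is raised and a level at most $u$ arrives after $t_0$. This has probability at most $t_0\,\ell(2t_1)\min\{u,1\}$. In the second, the alarm in A3 is raised and a level at most $u$ arrives after $t_1$. This has probability at most $(t_1B)^5\min\{u,1\}$.

In the third, \Alarm{} accepts a record of level above $\max\{u,U\}$ after time $1-\Delta$, and a level at most $u$ arrives later. Let $Z$ be the smallest level before time $1-\Delta$, which is exponential with rate $1-\Delta$. Then $Z>U$, and $[1-\Delta,1]$ contains two arrivals of level below $Z$, one of which has level at most $u$. The probability of this is at most
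\[
\Delta^2\min\{u,1\}\,\E\bigl[Z^2\one_{Z>U}\bigr]=O(\Delta^3B^2)\min\{u,1\}.
\]
All three bounds are $o(\beta^2)(1-e^{-u})$. With \eqref{eq:base}, this verifies Observation~\ref{obs:suff}(i) for $u\le B$. For $u>B$ we use the bound for $u=B$, since $e^{-B}=\beta^3$.
\end{proof}

\begin{lemma}\label{lem:alarm-rob}
\Alarm{} is $\beta$-robust.
\end{lemma}

\begin{proof}
Condition on the best arrival, and let $\ell^*$ be its level. Run \Alarm{} on the other arrivals, and call a time \emph{open} if the best arrival would be accepted at that time. We must show that the open times have expected measure at least $\beta$. If an alarm is raised while the rule is active, the open times after $t_1$ have expected measure $(1-t_1)/e$.

Let $\sigma$ be the first $t\in[t_0,1-\Delta]$ with $\ell(t)\ge\ell^*$, or $\sigma=1-\Delta$ if there is none. Step A2 accepts nothing before $\sigma$, and it would accept the best arrival at any time in $(\sigma,\sigma+\Delta]$.

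\textbf{Case 1: $\sigma\le t_1$.} Let $m$ be the rate of the other arrivals with level at most $\ell(2t_1)$. The alarm in A1 is raised with probability $1-e^{-mt_0}$. If it is not, and we disregard A3, then time $\sigma+x$ is open with probability at least $e^{-mx}$ for $0<x\le\Delta$. An alarm in A3 can only improve this bound, since it replaces at most $\Delta$ of these open times by an expected $(1-t_1)/e$. So the success probability is at least
\[
\frac{1-t_1}e\bigl(1-e^{-mt_0}\bigr)+e^{-mt_0}\int_0^\Delta e^{-mx}\,dx .
\]
For $m\ge5/\beta$ the first term is at least $(\frac54-o(1))\beta$. For $m\le1/(2\beta)$ the second is at least $(2-o(1))\beta$. In between, the sum is
\[
(1-o(1))\left(\frac{mt_0}e+\frac1m\right)\ge(1-o(1))\sqrt{1+\eta}\,\beta\ge\beta .
\]

\textbf{Case 2: $\sigma>t_1$.} Now let $m$ be the rate of the other arrivals with level at most $B$. If $m\ge1/t_1$, then an alarm is raised with probability bounded away from zero, and we are done. Otherwise, with probability at least $e^{-2}$ none of these arrivals comes in $[0,t_1]\cup[\sigma,\sigma+\Delta]$. A record comes in $[1-\Delta,1]$ with probability $\Delta$. So the whole interval $(\sigma,\sigma+\Delta]$ is open with probability at least $e^{-2}-\Delta$, and $\Delta(e^{-2}-\Delta)\ge\beta$.
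\end{proof}

Theorem~\ref{thm:alg-small} follows from \eqref{eq:alpha1} and these two lemmas, since $\eta$ is arbitrary.

\subsection{An Algorithm for Nearly Optimal Robustness}\label{sec:count}

\begin{theorem}\label{thm:alg-large}
As $\eps\to0$, we have $\alpha^*(T-\eps)\ge T+(C_1-o(1))\sqrt\eps\ln\frac1\eps$.
\end{theorem}

Fix $\eta\in(0,\frac1{10})$ and let $t_0=T-\eta$. In this subsection, implicit constants may depend on $\eta$ and limits are as $\eps\to0$. Call an arrival \emph{high} if its level is at most $\sqrt\delta$, and \emph{low} otherwise. Given a sequence $d_0,d_1,\dots$, set
\[
\tau_\low=T+(1-\eta)\delta,\qquad\tau_k=T-(1-\eta)\delta+\delta d_k .
\]
Our algorithm, \Count{}, does the following.
\begin{enumerate}[label=C\arabic*.]
\item Reject all arrivals in $[0,t_0]$, and let $K$ be the number of high arrivals among them.
\item At times $t>t_0$, accept a low record if $t\ge\tau_\low$, and accept a high record if $t\ge\tau_K$.
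\end{enumerate}
For any true distribution, we place height $0$ at the boundary between low and high arrivals. Then $s(\mu)$ is the same function for all $\cD$ and $\cD'$.

\subsubsection{The Success Probability}

\begin{lemma}\label{lem:count-s}
Suppose $d_0\le0$ and $\delta\sup_k(k+1)^2d_k^2=o(1)$. Let $g(\mu)=\sum_k\pi_k(t_0\mu)d_k$ for $\mu\ge0$. Then for small $\eps$ we have $s(\mu)\ge\beta$ for $\mu<0$, and uniformly in $\mu\ge0$,
\[
s(\mu)\ge\beta+\delta\left(2(1-\eta)b(\mu)+\cL g(\mu)-\frac{o(1)}{(1+\mu)^2}\right).
\]
\end{lemma}

\begin{proof}
All cutoffs lie within $\sqrt\delta$ of $T$. Let $\tau(x)$ be the cutoff faced by a best arrival of height $x$. This is $\tau_\low$ for $x<0$, and $\tau_K$ with $K$ Poisson of mean $t_0x$ for $x\ge0$. The rule cannot stop before $\tau(x)$, because a low record can be accepted only when $K=0$, and $\tau_0\le\tau_\low$. So $r(t,x)=\Pr[\tau(x)>t]$, and \eqref{eq:survival} gives
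\[
s(\mu)=\int_0^1\int_{-\infty}^\mu e^{-t(\mu-x)}\,\E\min\{t,\tau(x)\}\,dx\,dt-\E\,\tau(\mu).
\]
Write $\min\{t,\tau\}=\min\{t,T\}+(\tau-T)\one_{t>T}-\mathrm{err}(t)$. The error is nonnegative, is supported between $T$ and $\tau$, and has integral $(\tau-T)^2/2$. With $G(x)=(\E\,\tau(x)-T)/\delta$ we obtain
\[
s(\mu)\ge T+\delta\,\cL G(\mu)-\frac12\int_{-\infty}^\mu e^{-(T-\sqrt\delta)(\mu-x)}\,\E(\tau(x)-T)^2\,dx .
\]
Here $G=-(1-\eta)+2(1-\eta)\one_{x<0}+g$. Hence $\cL G$ vanishes for $\mu<0$ and equals $2(1-\eta)b+\cL g$ for $\mu\ge0$.

For the last term, $(\tau_\low-T)^2\le(1-\eta)\delta^2$ and $(\tau_k-T)^2\le(1-\eta)\delta^2+2\delta^2d_k^2/\eta$. The constant parts contribute at most $(1-\eta)\delta^2/(2(T-\sqrt\delta))\le\delta^2/(2T)=\eps$. The terms $d_k^2$ contribute only for $\mu\ge0$. They contribute $o(\delta)(1+\mu)^{-2}$, because $\E(K+1)^{-2}=O((1+x)^{-2})$.
\end{proof}

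\subsubsection{Choosing the Cutoffs}

We want $g$ to have a narrow negative spike at $0$, while the $d_k$ remain small. Say that $g$ has \emph{bandwidth} $\rho$ if
\[
g(\mu)=\int_0^\infty\varphi(v)J_0(2\sqrt{v\mu})\,dv
\]
for a smooth $\varphi$ on $[0,\infty)$ that vanishes beyond $\rho$, where $J_0$ is the Bessel function. Equivalently, the radial function $w\mapsto g(|w|^2)$ on $\bbR^2$ has a smooth Fourier transform supported in the disc of radius $2\sqrt\rho$.

\begin{lemma}\label{lem:laguerre}
If $g$ has bandwidth $\rho\ge1$, then $g(\mu)=\sum_k\pi_k(t_0\mu)d_k$ for a sequence with
\[
|d_k|=O\!\left(\frac{\rho^2e^{\rho/(2t_0)}\|\varphi\|_{C^2}}{k+1}\right).
\]
Moreover, there is a function $\psi\ge0$ of bandwidth $1$ with $\int_0^\infty\psi=1$ and $\psi(0)\ge(1-\eta)/4$.
\end{lemma}

Set
\[
\rho=(1-\eta)t_0\ln\tfrac1\delta,\qquad\psi_\rho(\mu)=\rho\,\psi(\rho\mu),\qquad A=2(1-2\eta)(e-1).
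\]
The function $\psi_\rho$ has bandwidth $\rho$, with $\varphi(v)$ replaced by $\varphi(v/\rho)$.

\begin{lemma}\label{lem:count-choice}
For small $\eps$, the $d_k$ can be chosen so that all cutoffs lie in $(t_0,\frac12)$, $s(\mu)\ge\beta$ for $\mu<0$, and $s(\mu)\ge\beta+\delta A\psi_\rho(\mu)$ for $\mu\ge0$.
\end{lemma}

\begin{proof}
We first build a reserve of slack that absorbs the error terms. Let $q(\mu)=\int_0^{T/2}e^{-v\mu}dv$. It corresponds to the sequence $\int_0^{T/2}(1-v/t_0)^kdv\in[0,\frac1{k+1}]$. For $0\le v\le T/2$,
\[
\cL\ee_v(\mu)=\int_T^1\frac{e^{-v\mu}-e^{-t\mu}}{t-v}\,dt-e^{-v\mu}\ge ve^{-v\mu}-2b(\mu),
\]
since $\frac1t+\frac v{t^2}\le\frac1{t-v}\le\frac2t$. Integrating over $v$ gives $2b+\cL q\ge c(1+\mu)^{-2}$ for an absolute constant $c>0$.

Next take $\zeta$ from Lemma~\ref{lem:kernel}. The function $\zeta(|w|^2)$ on $\bbR^2$ is a Schwartz function. Multiplying its Fourier transform by smooth radial cutoffs approximates it in the Schwartz topology. The operator $\cL$ is bounded in the norm $\sup_{\mu\ge0}(1+\mu)^2|f(\mu)|$. So there is a function $\tilde\zeta$ of finite bandwidth, depending only on $\eta$, with $A|\cL(\zeta-\tilde\zeta)|\le\frac12c\eta(1+\mu)^{-2}$. We choose
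\[
g=-A(\psi_\rho+\tilde\zeta)+\eta q .
\]
By Lemma~\ref{lem:laguerre}, the corresponding sequence has $|d_k|=O(\rho^2\delta^{-(1-\eta)/2})/(k+1)$. Also $d_0=g(0)=-A\rho\psi(0)+O(1)<0$. So Lemma~\ref{lem:count-s} applies. Using $2(1-\eta)=\frac A{e-1}+2\eta$ and $\frac b{e-1}=\kappa+\cL\zeta$,
\[
2(1-\eta)b+\cL g=A\psi_\rho+A(\kappa-\kappa*\psi_\rho)+A\,\cL(\zeta-\tilde\zeta)+\eta(2b+\cL q).
\]
The last two terms sum to at least $\frac12c\eta(1+\mu)^{-2}$. For the second term, $\kappa(\mu-x)-\kappa(\mu)\le xe^{-T(\mu-x)}$ for $0\le x\le\mu$, and so
\[
\kappa*\psi_\rho(\mu)-\kappa(\mu)\le\frac{O(1)}{(1+\mu)^2}\int_0^\infty x(1+x)^2\psi_\rho(x)\,dx=\frac{O(1/\rho)}{(1+\mu)^2}.
\]
For small $\eps$ the reserve covers both this and the error in Lemma~\ref{lem:count-s}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg-large}]
\Count{} is $\beta$-robust by Lemma~\ref{lem:count-choice} and Observation~\ref{obs:suff}(ii). For consistency, let $\cD=\cD'$ and consider a level $u$.

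If $u\le\sqrt\delta$, then a best arrival of level at most $u$ has height in $[0,\sqrt\delta]$. Since $\rho\sqrt\delta\to0$, it is accepted with probability at least $\beta+\delta A\rho(\psi(0)-o(1))$.

If $u>\sqrt\delta$, we also count the second-best arrival. It is accepted whenever it comes in $[\frac12,\frac34]$, the best comes after $\frac34$, and the third-best comes before $t_0$. This has probability $t_0/16$, independently of the levels. So a level at most $u$ is accepted with probability at least
\[
\beta(1-e^{-u})+\tfrac{t_0}{16}\bigl(1-e^{-u}-ue^{-u}\bigr)\ge\bigl(\beta+\Omega(\sqrt\delta)\bigr)(1-e^{-u}),
\]
which is better than the first bound.

By Observation~\ref{obs:suff}(i), the consistency is at least $\beta+(1-\eta-o(1))\delta A\rho/4$. As $\eta\to0$, the quantity $A\rho/(4\ln\frac1\delta)$ tends to $\frac{e-1}{2e}$. Finally, $\frac{e-1}{2e}\,\delta\ln\frac1\delta=(C_1+o(1))\sqrt\eps\ln\frac1\eps$.
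\end{proof}

\subsection{Three-Phase Rules Are Never Optimal}

For $\beta\in(0,T)$, let $\tau_-<\tau_+$ be the solutions of $\tau\ln\frac1\tau=\beta$. A \emph{three-phase rule} is given by a nondecreasing function $\tau\colon[0,\infty)\to[\tau_-,\tau_+]$. It accepts a record of level $\ell$ at time $t$ if $t\ge\tau(\ell)$. These are the Poisson forms of the rules of \citet{BHLL25}. The rule of \citet{KK25}, in the limit of many samples, is the one that jumps from $\tau_-$ to $\tau_+$ at level $1$.

\begin{theorem}\label{thm:strict}
If a three-phase rule with parameter $\beta\in(0,T)$ is $\alpha$-consistent at every rate, then $\alpha\le\beta+\tau_+-\tau_-=T+O(\sqrt\eps)$, and $\alpha<\alpha^*(\beta)$.
\end{theorem}

By concavity, mixing such a rule with the prophet-optimal rule does not reach the frontier either.

\begin{proof}
Condition on the best arrival, of level $\ell^*$, and let $Y_t\ge\ell^*$ be the level of the best other arrival before time $t$. The rule is active at $t$ exactly if that arrival came before its cutoff. So the best arrival is accepted with probability
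\begin{equation}\label{eq:threephase}
\int_0^1\E\min\{1,\tau(Y_t)/t\}\,dt-\tau(\ell^*).
\end{equation}
Let $f(x)=\int_0^1\min\{1,x/t\}dt=x+x\ln\frac1x$, which is strictly increasing on $(0,1]$. Then \eqref{eq:threephase} lies between $\beta$ and $f(\tau_+)-\tau_-$. Letting $u\to0$ in Observation~\ref{obs:suff}(i) gives the first claim. If $\tau$ is constant on $(0,\infty)$, it also gives $\alpha\le T$, and $T<\alpha^*(\beta)$ by concavity.

Otherwise choose $0<u_0<u_1$ with $u_0\le\frac12$ and $\tau(u_0)<\tau(u_1)$. With a small probability $p$, we add the following clause to the rule. If no arrival in $[0,\tau_-/2]$ has level below $u_1$, then accept the first arrival in $(\tau_-/2,\tau_-)$ of level at most $u_0$.

For robustness, the clause matters only if $\ell^*\le u_0$. Let $m$ be the rate of the other arrivals with level below $u_1$. Then $Y_t\ge u_1$ with probability at least $e^{-m}$. So \eqref{eq:threephase} is at least $\beta+ce^{-m}$, where $c=f(\tau(u_1))-f(\tau(u_0))>0$. The clause costs at most $pe^{-m\tau_-/2}$. Minimizing over $m$, the new rule is $(\beta-o(p))$-robust.

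For consistency, let $\cD=\cD'$ and condition on the clause accepting an arrival. This has probability $\Omega(p)$, and the accepted level is uniform on $(0,u_0)$. With probability at least $e^{-u_0}$, no level at most $u_0$ arrives after $\tau_-$, and then the original rule accepts nothing. For $u\ge u_0$, the conditional probability of accepting a level at most $u$ therefore rises by at least $e^{-u_0}$. For $u<u_0$ it rises by at least $e^{-u_0}u/u_0-u\ge u/5$, since the original rule accepts such a level with probability at most $u$. So the new rule is $(\alpha+\Omega(p))$-consistent.

Running the secretary rule instead with probability $o(p)$ restores robustness $\beta$. For small $p$ the consistency still exceeds $\alpha$.
\end{proof}

\section{The Matching Impossibilities}\label{sec:hardness}

We now show that no rule improves on the constants of \Alarm{} and \Count{}.

\begin{theorem}\label{thm:hard-small}
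Every achievable pair satisfies $\alpha\le\beta_0-C_0\beta^2$.
\end{theorem}

\begin{theorem}\label{thm:hard-large}
As $\eps\to0$, we have $\alpha^*(T-\eps)\le T+(C_1+o(1))\sqrt\eps\ln\frac1\eps$. Hence $\alpha^*(T)=T$.
\end{theorem}

\subsection{Reduction to Ordinal Rules}

We describe an instance by its \emph{intensity} $\nu$, the restriction of $\lambda\cD$ to $(0,\infty)$. Our hard advice consists of a bounded low part together with rare high values, which are spread over many widely separated scales. On some of these scales, any rule can do no more than count and compare the high values.

To make this precise, consider a game with high arrivals only, of which a rule sees the times and relative ranks. An \emph{ordinal rule} quits at an independent random time, unless a high arrival has come by then. This models stopping on a low value. The survival function $h_0$ of that time is the rule's \emph{quitting function}. The rule accepts only records, with a probability that depends only on the time and the number of earlier arrivals.

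Given $k$ arrivals before time $t$, let $h_k(t)$ be the probability that the rule is active at $t$. Let $r_k(t)$ be the probability that it is active and would reject a record at $t$. Conditioning on the time of the best of the $k$ arrivals gives
\begin{equation}\label{eq:ordinal}
h_k(t)=\frac1t\int_0^t\E\,r_{\mathrm{Bin}(k-1,\,t'/t)}(t')\,dt'\qquad(k\ge1).
\end{equation}
If the other arrivals have rate $\mu$, the rule accepts the best arrival with probability
\[
s(\mu)=\int_0^1\sum_k\pi_k(t\mu)\bigl(h_k(t)-r_k(t)\bigr)\,dt .
\]
In the next lemma, $\nu_j$ is the low part of the advice and $w_j$ is the contribution of the high values to the expected maximum.

\begin{lemma}\label{lem:ramsey}
Let $(\alpha,\beta)$ be achievable. Let $\nu_1,\nu_2,\dots$ be finite intensities with bounded supports, and let $w_1,w_2,\ldots>0$. Along a subsequence of $j$, there are rules $\cA_j$ that see only positive values, and there is a number $p$, with the following properties.
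\begin{enumerate}[label=(\roman*)]
\item $\cA_j$ is $(\beta-1/j)$-competitive on every intensity $\nu\le\nu_j$.
\item The expected reward $\ALG_j$ of $\cA_j$ on $\nu_j$ satisfies
\[
\ALG_j+(p+o(1))\,w_j\ge(\alpha-o(1))\bigl(\MAX(\nu_j)+w_j\bigr)-o(1).
\]
\item For each $t$, the probability that $\cA_j$ is active at time $t$ on $\nu_j$ converges to a limit $S(t)$. For every nonincreasing $h_0$ with $S\le h_0\le1$, there is an ordinal rule with quitting function $h_0$, with $s(0)=p$, and with $s(\mu)\ge\beta$ for all $\mu\ge0$.
\end{enumerate}
\end{lemma}

\subsection{Robustness Costs a Quadratic Delay}

For the low part we use the Poisson form of the hard prophet instance \citep{HK82,LPPSS21,KK25}. We need the following property of it.

\begin{lemma}\label{lem:HK}
There is an intensity $\nu_*$ on $(0,I]$, finite away from $0$, with $\MAX(\nu_*)+\beta_0=I/\beta_0$ and the following property. If a rule is run on a finite intensity $\nu\le\nu_*$ and is active at time $t$ with probability $S(t)$, then $\ALG+\beta_0\int_0^1S(t)\,dt\le I$.
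\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard-small}]
We may assume $\beta>0$. Apply Lemma~\ref{lem:ramsey} with $\nu_j$ the restriction of $\nu_*$ to $[1/j,I]$ and $w_j=\beta_0$, and take $h_0=S$. Let
\[
P=\int_0^1r_0(t)\,dt=\int_0^1S(t)\,dt-p .
\]
Property (ii) and Lemma~\ref{lem:HK} give $I-\beta_0P\ge\alpha I/\beta_0$, that is, $\alpha\le\beta_0-\beta_0^2P/I$. It remains to show that $P\ge e\beta^2/4$.

Suppose there are exactly $N$ high arrivals. The ordinal rule reaches and rejects the first of them with probability
\[
P_N=\int_0^1N(1-t)^{N-1}r_0(t)\,dt\le NP,
\]
and this event is independent of the ranks. If the rule accepts the first arrival, it succeeds with probability $1/N$. If it rejects it, it succeeds with probability at most the value $v_N$ of the classical secretary problem. For $N\ge2$ we have $Nv_N=\max_{1\le k<N}k\sum_{i=k}^{N-1}1/i$ \citep{GM66}. Since $k\sum_{i=k}^{N-1}1/i\le1+k\ln\frac{N-1}k$, it follows that $Nv_N\le1+(N-1)/e$ for all $N\ge1$. So the success probability is at most
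\[
\frac1N+P_N\left(v_N-\frac1N\right)\le\frac1N+\frac{(N-1)P}e .
\]
Averaging over $N-1$ Poisson with mean $\mu$ gives $\beta\le s(\mu)\le1/\mu+\mu P/e$. Taking $\mu=2/\beta$ yields $P\ge e\beta^2/4$.
\end{proof}

\subsection{Nearly Optimal Robustness Leaves Little Slack}\label{sec:hard-large}

Now we take the low values to be widely separated as well. The rule must then solve a secretary problem wherever the true distribution ends.

\begin{lemma}\label{lem:profile}
If $(\alpha,\beta)$ is achievable, then there are measurable functions $0\le r\le h\le1$ on $(0,1]\times\bbR$ that satisfy \eqref{eq:survival} and have the following properties. The function $s=\int_0^1(h-r)\,dt$ satisfies $s(\mu)\ge\beta$ for almost all $\mu<0$ and all $\mu\ge0$, and $s(0)\ge\alpha$. For $\mu\ge0$ we have $r(t,\mu)=\sum_k\pi_k(t\mu)r_k(t)$ with $r_k(t)\in[0,1]$.
\end{lemma}

Fix such $h$ and $r$, and let $\eps>0$ be small. Until the proof of Theorem~\ref{thm:hard-large}, implicit constants are absolute.

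\subsubsection{The Total Slack}

For small $|\theta|$, let $T_\theta=(1+\theta)T-\theta$ and define
\[
\Phi_\theta(\mu)=\int_{T_\theta}^1\frac{h(t,\mu)}{t+\theta}\,dt,\qquad\Reg_\theta(\mu)=\int_0^{T_\theta}(1-h(t,\mu))\,dt+\int_{T_\theta}^1r(t,\mu)\ln\frac{t+\theta}{T_\theta+\theta}\,dt\ge0 .
\]
The second quantity measures how far the rule is from using the cutoff $T_\theta$. Since $(1+\theta)/(T_\theta+\theta)=e$, the differential form of \eqref{eq:survival} and Fubini's theorem give
\[
\Phi_\theta'-\theta\Phi_\theta=\int_{T_\theta}^1\frac1{t+\theta}\int_0^tr\,dt'\,dt-\int_{T_\theta}^1h\,dt=\int_0^1r\,dt-\int_{T_\theta}^1r\ln\frac{t+\theta}{T_\theta+\theta}\,dt-\int_{T_\theta}^1h\,dt .
\]
The right side equals $T_\theta-s-\Reg_\theta$. So for almost every $\mu$,
\begin{equation}\label{eq:identity}
s-\beta+\Reg_\theta=\eps-(1-T)\theta+\theta\Phi_\theta-\Phi_\theta'.
\end{equation}

\begin{lemma}\label{lem:slack}
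Let $\gamma(\mu)=\int_0^1r(t,\mu)\,dt-T$. Uniformly in $\mu\in\bbR$,
\begin{enumerate}[label=(\alph*)]
\item $\int_\mu^{\mu+1}(s-\beta+\Reg_0)=O(\delta)$ and $\int_0^T(1-h(t,\mu))\,dt=O(\delta)$;
\item $s(\mu)=T-\gamma(\mu)+O(\delta)$;
\item $\int_0^1(s-\beta)\le2(e-1)\delta+O(\delta^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta=e\delta/(e-1)$, so that $2\eps/\theta=(e-1)\delta$. We integrate \eqref{eq:identity} against exponential weights, once with parameter $\theta$ and once with $-\theta$:
\begin{align}
0\le\int_\mu^\infty e^{-\theta(x-\mu)}(s(x)-\beta)\,dx&\le\frac\eps\theta-(1-T)+\Phi_\theta(\mu),\label{eq:forward}\\
0\le\int_{-\infty}^\mu e^{-\theta(\mu-x)}(s(x)-\beta)\,dx&\le\frac\eps\theta+(1-T)-\Phi_{-\theta}(\mu).\label{eq:backward}
\end{align}
Since $\Phi_{\pm\theta}=\Phi_0+O(\theta)$, we get $\Phi_0=1-T+O(\delta)$ everywhere. Integrating \eqref{eq:identity} with parameter $0$ over a unit interval gives the first part of (a). By \eqref{eq:survival}, $e^{t\mu}(1-h(t,\mu))$ is nondecreasing in $\mu$. Hence $\int_0^T(1-h(t,\mu))\,dt\le e\int_\mu^{\mu+1}\Reg_0$, which gives the second part.

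For (b), let $E_t(\mu)=\int_t^1r(t',\mu)\,dt'$. Then \eqref{eq:survival} reads
\begin{equation}\label{eq:h-split}
h(t,\cdot)=T/t+\ee_t*\gamma-\ee_t*E_t .
\end{equation}
We have $\int_T^1E_t\,dt/t=\int_T^1r\ln(t/T)\,dt\le\Reg_0$. So by (a),
\begin{equation}\label{eq:E-small}
0\le\int_T^1\ee_t*E_t\,\frac{dt}t\le\ee_T*\Reg_0=O(\delta).
\end{equation}
Integrating \eqref{eq:h-split} against $dt/t$ over $[T,1]$ now gives $b*\gamma=\Phi_0-(1-T)+O(\delta)=O(\delta)$. By the second formula in Lemma~\ref{lem:kernel}, also $\kappa*\gamma=O(\delta)$. Integrating \eqref{eq:h-split} against $dt$ then gives $\int_T^1h\,dt=T+O(\delta)$. With (a), we get $\int_0^1h\,dt=2T+O(\delta)$, which is (b).

For (c), parts (a) and (b) show that $|\gamma|$ has integral $O(\delta)$ over every unit interval. So \eqref{eq:h-split} and \eqref{eq:E-small} give $\int_T^1|h(t,0)-T/t|\,dt=O(\delta)$. Using $h\le1$ on $[T_\theta,T_{-\theta}]$,
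\[
\Phi_\theta(0)-\Phi_{-\theta}(0)\le2\theta(e-1)-2\theta\int_T^1\frac T{t^3}\,dt+O(\delta^2)=\frac{(e-1)^2}e\,\theta+O(\delta^2)=(e-1)\delta+O(\delta^2).
\]
Adding \eqref{eq:forward} and \eqref{eq:backward} at $\mu=0$ proves (c).
\end{proof}

\subsubsection{How Far the Slack Can Concentrate}

A robust rule can depart substantially from the secretary rule only at times close to $T$. This limits the growth of the slack in the complex plane.

\begin{lemma}\label{lem:entire}
For every $\eta\in(0,\frac12)$ there is an even entire function $F$, real on $\bbR$, such that
\[
F(\sqrt\mu)=\frac{s(\mu)-\beta}\delta+O(1/\eta)\quad(\mu\ge0),\qquad|F(w)|=O(\delta^{-1/2})\,e^{2(T+\eta)(\im w)^2}\quad(w\in\mathbb{C}).
\]
\end{lemma}

\begin{proof}
For $\mu\ge0$, let $\Lambda(t,\mu)=|\one_{t<T}-r(t,\mu)|$. This equals $\sum_k\pi_k(t\mu)\,|\one_{t<T}-r_k(t)|$, so $e^{t\mu}\Lambda(t,\mu)$ is nondecreasing in $\mu$. As $t-T\le\ln(t/T)$ on $[T,1]$, we get
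\[
\int_T^1(t-T)\Lambda(t,\mu)\,dt\le e\int_\mu^{\mu+1}\Reg_0=O(\delta).
\]
For $t<T$, the same monotonicity and \eqref{eq:survival} give $1-h(t,\mu+1)\ge e^{-1}\int_0^t\Lambda(t',\mu)\,dt'$. Integrating over $t$ and using Lemma~\ref{lem:slack}(a) gives $\int_0^T(T-t)\Lambda\,dt=O(\delta)$. Since $\Lambda\le1$, it follows that, uniformly in $\mu\ge0$,
\[
\int_0^1\Lambda\,dt=O(\sqrt\delta)\qquad\text{and}\qquad\int_{T+\eta}^1\Lambda\,dt=O(\delta/\eta).
\]
Define
\[
F(w)=\frac1\delta\int_0^{T+\eta}\sum_k\pi_k(tw^2)\bigl(\one_{t<T}-r_k(t)\bigr)\,dt .
\]
Then $\delta F(\sqrt\mu)=-\gamma(\mu)+O(\delta/\eta)$, and the first claim follows from Lemma~\ref{lem:slack}(b). The second follows from $|\pi_k(tw^2)|=e^{2t(\im w)^2}\pi_k(t|w|^2)$.
\end{proof}

The last ingredient is the planar case of Tur\'an's problem \citep{Gorbachev01}. We include a short proof in the appendix.

\begin{lemma}\label{lem:turan}
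Let $F_0$ be even, entire and nonnegative on $\bbR$, with $|F_0(w)|\le Ce^{|\im w|}$ for some $C$. Then $F_0(0)\le\frac1{16}\int_0^\infty F_0(x)\,2x\,dx$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard-large}]
Fix $\eta\in(0,\frac12)$; implicit constants may now depend on $\eta$. For each small $\eps$, take an achievable pair with $\alpha\ge\alpha^*(\beta)-\eps$, and let $F$ be given by Lemmas~\ref{lem:profile} and~\ref{lem:entire}. Set
\[
\omega=2\sqrt{(T+\eta)\ln\tfrac1\delta},\qquad y_0=\frac\omega{4(T+\eta)},\qquad m=\max\Bigl\{\omega^2,\ \sup_\bbR|F|\Bigr\}.
\]
On the lines $\im w=\pm y_0$ we have $|F|=O(e^{\omega y_0})$, which is at most $me^{\omega y_0}$ for small $\eps$. The three-lines theorem gives
\begin{equation}\label{eq:strip}
|F(w)|\le m\,e^{\omega|\im w|}\qquad\text{for }|\im w|\le y_0 .
\end{equation}

We claim that $m=O(\omega^2)$. We may suppose that $m=\sup_\bbR|F|$. By \eqref{eq:strip} and Cauchy's estimate, $|F'|\le em\omega$ on $\bbR$. So $|F|\ge m/2$ on an interval in $[0,\infty)$ of length $\Omega(1/\omega)$. Hence $|F(\sqrt\mu)|\ge m/2$ on a $\mu$-interval of length $\Omega(1/\omega^2)$. But $|F(\sqrt\mu)|$ has integral $O(1)$ over every unit interval, by Lemmas~\ref{lem:slack}(a) and~\ref{lem:entire}. This proves the claim.

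The functions $\omega^{-2}F(w/\omega)$ are therefore $O(e^{|\im w|})$ on strips that exhaust the plane as $\eps\to0$. By Montel's theorem, every sequence $\eps\to0$ has a subsequence along which they converge locally uniformly to an even entire function $F_0$ with the same bound. Since $s\ge\beta$, we have $F\ge-O(1)$ on $\bbR$, so $F_0\ge0$ on $\bbR$. For each fixed $X$, Lemma~\ref{lem:slack}(c) gives
\[
\int_0^XF_0(x)\,2x\,dx=\lim\int_0^{X^2/\omega^2}F(\sqrt\mu)\,d\mu\le2(e-1).
\]
By Lemma~\ref{lem:turan}, $F_0(0)\le(e-1)/8$. Thus $F(0)\le(\frac{e-1}8+o(1))\,\omega^2$, and
\[
\alpha\le s(0)=\beta+\delta F(0)+O(\delta)\le T+\left(\frac{(e-1)(T+\eta)}2+o(1)\right)\delta\ln\frac1\delta .
\]
Since $\eta$ is arbitrary and $\frac{e-1}{2e}\,\delta\ln\frac1\delta=(C_1+o(1))\sqrt\eps\ln\frac1\eps$, this is the claimed bound. Finally, $T\le\alpha^*(T)\le\alpha^*(T-\eps)$ for all $\eps$, so $\alpha^*(T)=T$.
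\end{proof}

\section{Future Directions}\label{sec:future}

\paragraph{The Middle of the Frontier}
The exact value of $\alpha^*(\beta)$ for fixed $\beta\in(0,\frac1e)$ remains open. Our two algorithms are analyzed only in the limit, and since $C_1$ is small, the logarithmic gain of \Count{} is felt only for very small $\eps$. Good numerical bounds in the middle of the range will need rules that combine the two ideas.

\paragraph{Adversarial Values}
The analysis of \Count{} relies on the number of high arrivals being Poisson. It would be interesting to know the frontier when robustness is required against a fixed set of values in random order, where this averaging is not available.

\appendix

\section{Proofs from Section~\ref{sec:prelims}}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
The Laplace transforms of $\kappa$ and $b$ are $1-M(z)$ and $M(z)/z$, where $M(z)=\ln\frac{1+ez}{1+z}$. The function $M$ is analytic outside the segment $[-1,-T]$ and tends to $1$ at infinity. Its only zero is at $0$, where $M'(0)=e-1$. So
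\[
N(z)=\frac1{M(z)}-1-\frac1{(e-1)z}
\]
is analytic outside the segment and vanishes at infinity. It is therefore the Laplace transform of $\zeta(x)=\frac1{2\pi i}\oint e^{zx}N(z)\,dz$, where the contour encircles the segment within $\operatorname{Re}z\le-\frac14$. This gives the decay of $\zeta$ and its derivatives. The first formula is the identity $1-M=\frac M{(e-1)z}+MN$. The second follows from $-\cL\zeta=(b*\zeta)'=\zeta(0)b+\zeta'*b$ on $[0,\infty)$.
\end{proof}

\section{Proofs from Section~\ref{sec:algos}}

\begin{proof}[Proof of Lemma~\ref{lem:laguerre}]
For $x\ge0$, the Laguerre polynomials satisfy
\[
\sum_k\pi_k(m)L_k(x)=J_0(2\sqrt{mx}),\qquad|L_k(x)|\le e^{x/2},\qquad kL_k=-(xL_k')'+xL_k'
\]
\citep[Sections~5.1 and~7.21]{Szego75}. Let $d_k=\int\varphi(v)L_k(v/t_0)\,dv$. The first identity gives $\sum_k\pi_k(t_0\mu)d_k=g(\mu)$. The third gives, after integration by parts,
\[
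kd_k=-\int_0^\rho\bigl(t_0(v\varphi')'+(v\varphi)'\bigr)L_k(v/t_0)\,dv .
\]
The boundary terms vanish because of the factor $v$ and the compact support of $\varphi$. The bound on $L_k$, applied to this formula and to the definition of $d_0$, proves the estimate.

For $\psi$, let $\chi$ be a nonzero smooth real radial function supported in the unit disc of $\bbR^2$, and let $\hat\chi(w)=\int\chi(\xi)e^{i\xi\cdot w}d\xi$. Define $\psi(|w|^2)=\hat\chi(w)^2/(4\pi\int\chi^2)$. This is nonnegative, and its Fourier transform is smooth and supported in the disc of radius $2$. By Plancherel's theorem, $\int_0^\infty\psi=\frac1\pi\int_{\bbR^2}\psi(|w|^2)\,dw=1$. Finally, $\psi(0)=(\int\chi)^2/(4\pi\int\chi^2)$ tends to $\frac14$ as $\chi$ tends in $L^2$ to the indicator of the disc.
\end{proof}

\section{Proofs from Section~\ref{sec:hardness}}

We use Mecke's formula for Poisson processes. The expected reward of a rule on intensity $\nu$ is $\int x\,a(x)\,\nu(dx)$, where $a(x)$ is the probability that the rule accepts an additional arrival of value $x$ placed at a uniform time.

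\begin{proof}[Proof of Lemma~\ref{lem:ramsey}]
\textbf{The advice.} Fix $j$. Let $m$ be large in terms of $j$. Let $G$ be large in terms of $j$, $m$, $\nu_j$ and $w_j$, and call $G,G^2,\dots,G^m$ the high values. The advice $\nu_j'$ is $\nu_j$ together with an atom of mass $w_j/(mG^i)$ at each $G^i$.

\textbf{Hiding the rate.} Let $W$ be the mass of $\nu_j$ plus $j+1$. Take an $\alpha$-consistent, $\beta$-robust rule for a very large rate $\lambda$, and give it the advice $\nu_j'/\lambda$ padded with zeros. Let $\cA_j$ run this rule on the positive arrivals together with simulated zeros of rate $\lambda$.

On an intensity $\nu$ of mass at most $W$, the true zeros would have rate between $\lambda-W$ and $\lambda$. The two processes of zeros are within total variation distance $O(W/\sqrt\lambda)$. By Mecke's formula the reward changes by $O(W/\sqrt\lambda)\int x\,d\nu$, and $\int x\,d\nu\le(1+W)\MAX(\nu)$. So for large $\lambda$, $\cA_j$ is $(\alpha-1/j)$-competitive on $\nu_j'$ and $(\beta-1/j)$-competitive on every intensity of mass at most $W$. This gives (i).

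\textbf{Homogeneous scales.} Let $H$ be a nonempty set of high values. Run $\cA_j$ on $\nu_j$, with $\max H$ added at time $t$ and the other elements of $H$ added at independent uniform times in $[0,t]$. Let $a_H(t)$ and $r_H(t)$ be the probabilities that it reaches $\max H$ and then accepts or rejects it, respectively. Let $\bar p_j$ be the average of $\int_0^1a_{\{z\}}$ over the high values $z$.

As $G\to\infty$ the high values have vanishing mass. So, uniformly over rules, the reward on $\nu_j'$ tends to $\ALG_j+w_j\bar p_j$, and the expected maximum tends to $\MAX(\nu_j)+w_j$. For large $G$, consistency therefore gives
\begin{equation}\label{eq:cons-j}
\ALG_j+w_j\bar p_j\ge(\alpha-1/j)\bigl(\MAX(\nu_j)+w_j\bigr)-1/j .
\end{equation}

At least $m/j$ high values $z$ satisfy $\int_0^1a_{\{z\}}\ge\bar p_j-1/j$. The pairs of measurable functions $[0,1]\to[0,1]$ form a compact metrizable space in the weak-$*$ topology. Partition this space into finitely many cells of diameter at most $1/j$, and color each $H$ by the cell of $(a_H,r_H)$. For large $m$, Ramsey's theorem gives a set $Z_j$ of $j+1$ of these values $z$, in which subsets of equal size have equal color.

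Pass to a subsequence along which, for every $k$, the pairs $(a_H,r_H)$ with $H\subseteq Z_j$ and $|H|=k+1$ converge weak-$*$ to a pair $(a_k,\bar r_k)$. By Helly's theorem we may also assume that the survival probabilities on $\nu_j$ converge pointwise to some $S$. Put $p=\int_0^1a_0$. Then $\bar p_j\le p+o(1)$, and \eqref{eq:cons-j} gives (ii).

\textbf{The ordinal rule.} We have $a_0+\bar r_0=S$. To reach a new high value at time $t$, the rule $\cA_j$ must have reached and rejected the best earlier one. So for $|H|=k\ge1$ and $z>\max H$,
\[
a_{H\cup\{z\}}(t)+r_{H\cup\{z\}}(t)\le\frac1t\int_0^t\E\,r_{H'\cup\{\max H\}}(t')\,dt',
\]
where $H'$ contains each other element of $H$ independently with probability $t'/t$. In the limit, for almost every $t$,
\[
a_k(t)+\bar r_k(t)\le\frac1t\int_0^t\E\,\bar r_{\mathrm{Bin}(k-1,\,t'/t)}(t')\,dt'.
\]
Given $h_0\ge S$, define $h_k$ and $r_k$ recursively by $r_k=h_k-a_k$ and \eqref{eq:ordinal}. By induction, $r_k\ge\bar r_k\ge0$ almost everywhere. Consider the ordinal rule with quitting function $h_0$ that accepts a record at time $t$, after $k$ earlier arrivals, with probability $a_k(t)/h_k(t)$. By induction again, $h_k$ and $r_k$ are the functions associated with this rule. So $s(\mu)=\int_0^1\sum_k\pi_k(t\mu)a_k(t)\,dt$, and $s(0)=p$.

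\textbf{Robustness.} Fix $\mu$, let $j\ge\mu$, and let $z^*=\max Z_j$. Let the true intensity be $\nu_j$, together with mass $G^{-1/2}$ at $z^*$ and mass $\mu/j$ at each other element of $Z_j$. The expected maximum is at least $(1-e^{-G^{-1/2}})z^*$, while all other values are at most $z^*/G$. So for large $G$, the rule $\cA_j$ accepts an additional arrival $z^*$ with probability at least $\beta-2/j$.

With probability $1-O(\mu^2/j)-O(G^{-1/2})$, the high arrivals are distinct. So this acceptance probability tends to $\int_0^1\sum_k\pi_k(t\mu)a_k(t)\,dt$. Hence $s(\mu)\ge\beta$, which completes (iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:HK}]
Let $y$ solve $y'=-(\beta_0^{-1}-1+y-y\ln y)$ with $y(0)=1$. Then $y(1)=0$, $|y'(0)|=1/\beta_0$, and $(1/|y'|)'=-\ln y/|y'|$. Let $V(t)=\int_t^1dt'/|y'(t')|$, so that $V(0)=I$. Define $\nu_*$ by $\nu_*((V(t),\infty))=-\ln y(t)$. The differential equation gives $(1-y)/|y'|=1/(\beta_0|y'|)+(y/|y'|)'$, and therefore
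\[
\MAX(\nu_*)=\int_0^1\frac{1-y}{|y'|}\,dt=\frac I{\beta_0}-\beta_0 .
\]
We also have
\[
\int(x-V(t))_+\,\nu_*(dx)=\int_0^t\frac{-\ln y}{|y'|}\,dt'=-V'(t)-\beta_0 .
\]
Let $\sigma$ be the time at which the rule stops, with $\sigma=1$ if it never does. Then
\[
\ALG-\E\,V(\sigma)\le\int_0^1S(t)\bigl(-V'(t)-\beta_0\bigr)\,dt=I-\E\,V(\sigma)-\beta_0\int_0^1S(t)\,dt .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
Apply Lemma~\ref{lem:ramsey} with $w_j=j$ and with $\nu_j$ the image of Lebesgue measure on $[-j,0]$ under $x\mapsto e^{jx}$. We call $x$ the height. Since the low values are at most $1$, property (ii) gives $p\ge\alpha$.

Modify $\cA_j$ as follows. Whenever it would stop on something other than a record, it instead stays active and rejects everything from then on. This does not change the probability of accepting any record. For $\mu\in[-j,0]$, define $h^{(j)}$, $r^{(j)}$ and $s^{(j)}$ as in Section~\ref{sec:prelims}, for the modified rule run on the heights in $[-j,\mu)$. Allowing for the event that nothing arrives before $t$,
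\[
h^{(j)}(t,\mu)=e^{-t(\mu+j)}+\int_{-j}^\mu e^{-t(\mu-x)}\int_0^tr^{(j)}(t',x)\,dt'\,dx .
\]
Pass to a subsequence along which $r^{(j)}$, extended by zero, converges weak-$*$ to some $r$ on $[0,1]\times(-\infty,0)$. Then $h^{(j)}$ converges pointwise, for $t>0$ and $\mu\le0$, to the function $h$ given by \eqref{eq:survival}. After changing $r$ on a null set, we have $0\le r\le h\le1$.

Now apply property (i) to the heights in $[-j,\mu)$. An additional arrival of height $x$ is accepted with probability at most $s^{(j)}(x)+(\mu-x)$, since a higher arrival exists with probability at most $\mu-x$. By Mecke's formula,
\[
\int_{-j}^\mu e^{jx}\bigl(s^{(j)}(x)+\mu-x\bigr)\,dx\ge\left(\beta-\frac1j\right)\int_{-j}^\mu e^{jx}e^{-(\mu-x)}\,dx .
\]
For $\mu\ge1-j$ this says that $\int_{-j}^\mu je^{-j(\mu-x)}s^{(j)}(x)\,dx\ge\beta-O(1/j)$. Integrating over $\mu$ in any bounded interval and letting $j\to\infty$ shows that $s\ge\beta$ almost everywhere on $(-\infty,0)$.

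The function $h_0=h(\cdot,0)$ is nonincreasing, and it is at least $S$ because the modification only delays stopping. Take the ordinal rule with this quitting function from property (iii). For $\mu\ge0$, set $h(t,\mu)=\sum_k\pi_k(t\mu)h_k(t)$ and $r(t,\mu)=\sum_k\pi_k(t\mu)r_k(t)$. By \eqref{eq:ordinal} and Poisson thinning,
\[
\partial_\mu h+th=t\sum_k\pi_k(t\mu)h_{k+1}(t)=\int_0^tr(t',\mu)\,dt'.
\]
So \eqref{eq:survival} holds for all real $\mu$. Property (iii) gives $s(\mu)\ge\beta$ for $\mu\ge0$ and $s(0)=p\ge\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:turan}]
We may assume that the integral is finite. An entire function of exponential type at most $1$ that is bounded and nonnegative on $\bbR$ equals $|Q_0|^2$ on $\bbR$, for some entire $Q_0$ of exponential type at most $\frac12$ \citep[Theorem~7.5.1]{Boas54}. Take such a $Q_0$ for $F_0$, and let $Q(w)=\frac12(Q_0(w)+Q_0(-w))$. Then $Q$ is even, $|Q|^2\le F_0$ on $\bbR$, and $|Q(0)|^2=F_0(0)$. As $Q$ is bounded on $\bbR$, we have $|Q(w)|=O(e^{|\im w|/2})$.

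The radial function $Q(|w|)$ lies in $L^2(\bbR^2)$. It extends to the entire function $Q(\sqrt{w_1^2+w_2^2})$ on $\mathbb{C}^2$. This extension is also $O(e^{|\im w|/2})$, because $|\im\sqrt{w_1^2+w_2^2}|\le|\im w|$. By the Paley--Wiener--Schwartz theorem, its Fourier transform is supported in the disc of radius $\frac12$. Fourier inversion, the Cauchy--Schwarz inequality and Plancherel's theorem now give
\[
F_0(0)=|Q(0)|^2\le\frac{\pi/4}{(2\pi)^2}\int_{\bbR^2}|Q(|w|)|^2\,dw\le\frac1{16}\int_0^\infty F_0(x)\,2x\,dx .\qedhere
\]
\end{proof}

\end{document}
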